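# Releasing Atoms From An Optical Lattice. The Optimal Rate Of Coherent Cooling.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a standing wave of bounded depth can cool an atom from the lowest band of an optical lattice to the smallest possible momentum variance, $(\hbar k)^2/3$. After a time $T$ the excess over this value is at least of order $T^{-4}$. We construct pulse sequences that reach $T^{-4+\eta}$ for every $\eta>0$. No monotonic release and no fixed set of kicks does better than $T^{-2}$.

---

This letter finds the optimal rate of cooling by a modulated standing wave of limited depth. Burin, Birman, Bulatov and Rabitz [1] proposed to squeeze the atomic vibrations in a lattice with a short pulse, and to remove the light when the momentum spread is smallest. They estimated the lowest attainable variance as $(2\hbar k)^2$. The adiabatic release of Kastberg *et al.* [2] does better: it maps the lowest band onto the first Brillouin zone, where the variance is $(\hbar k)^2/3$. We show that a monotonic release needs a time of order at least $\epsilon^{-1/2}$ to come within $\epsilon$ of this value. The optimal time is $\epsilon^{-1/4+o(1)}$.

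Kick cooling [3] has been extended to pulse trains [4], frequency jumps [5], and schemes that compensate anharmonicity [6]. Shortcuts to adiabaticity are known for harmonic traps [7] and for condensates in lattices [8]. A localized atom is harder to treat, because one control must serve every quasimomentum, including the zone edge where the gap closes. We know of no earlier determination of the optimal rate for this problem.

Our construction combines several known ideas. McDonald *et al.* [9] used Bloch acceleration to separate interferometer arms by a distance proportional to $T^2$. We also use acceleration by adiabatic passage [10], multicolor standing waves [11], composite pulses [12], polynomial pulse design [13,14], and Barrington's use of a commutator as a logical "and" [15].

We consider one atom in a far detuned standing wave and neglect spontaneous emission. Momentum is measured in $\hbar k$, energy in the recoil energy $E_R$, and time in $\hbar/E_R$. Then

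$$H=p^2+g(t)e^{2ix}+g^*(t)e^{-2ix},\qquad 4|g(t)|\le U. \tag{1}$$

The intensity and the relative phase of the two beams set $g(t)$, which is otherwise arbitrary. No approximation is made to the shape of the wells. The depth and the force are both bounded by $U$, and the vibration frequency at full depth is $\omega_h=2\sqrt U$.

Initially $g=U/4$, and the atom is in the lowest band with uniformly distributed quasimomentum. This covers the ground (Wannier) state of one well and any incoherent mixture of such states. Let $\mathcal E(T)$ be the infimum of $(\Delta p)^2-1/3$ at time $T$ over all $g(t)$. Our result is that, for every $U>0$ and $\eta>0$, as $T\to\infty$,

$$\frac{\pi^2-8+o(1)}{(\omega_hT)^4}\;\le\;\mathcal E(T)\;\le\;\frac{C(\eta,U)}{T^{4-\eta}}. \tag{2}$$

Consider first the lower bound. Fix a reference momentum $p_c$. Let $|j\rangle$, with $j$ odd, be the plane wave of momentum $p_c+j+\delta$, where $|\delta|\le1$. The Hamiltonian conserves $\delta$, so the state is described by unit vectors $\psi(\delta)=\sum_j\psi_j|j\rangle$, and

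$$\langle(p-p_c)^2\rangle-\frac13=\frac12\int_{-1}^1d\delta\sum_j\big[(j+\delta)^2-(1-|\delta|)^2\big]|\psi_j|^2 . \tag{3}$$

The bracket vanishes for the *lowest level*, which is $|1\rangle$ for $\delta<0$ and $|{-1}\rangle$ for $\delta>0$. For all other levels it is at least $4|\delta|$.

Commuting $p$ with the Schrödinger equation, and differentiating that equation in $\delta$, gives

$$\|p\psi(t)\|\le p_0+Ut,\qquad \|\partial_\delta\psi(T)\|\le\rho\equiv\rho_0+2\int_0^T\sup_\delta\|p\psi\|\,dt . \tag{4}$$

The constants $p_0$ and $\rho_0\ge1$ are finite and independent of $p_c$, because the initial band is isolated and smooth.

Let $\theta(\delta)\in[0,\pi/2]$ be the angle between $\psi(\delta)$ and the lowest level. The lowest levels at $\pm\delta$ are orthogonal, so for $\delta>0$ we have $\theta(\delta)+\theta(-\delta)\ge\pi/2-2\rho\delta$. For $\delta\le\pi/4\rho$ this implies $\sin^2\theta(\delta)+\sin^2\theta(-\delta)\ge1-\sin2\rho\delta$. Taking $p_c=\langle p\rangle$ in Eq. (3), we obtain

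$$(\Delta p)^2-\frac13\ge2\int_0^{\pi/4\rho}\delta\,(1-\sin2\rho\delta)\,d\delta=\frac{\pi^2-8}{16\rho^2}. \tag{5}$$

Since $\rho\le UT^2+O(T)$, this proves the lower bound in Eq. (2).

If $\|p\psi\|$ stays bounded, then $\rho=O(T)$ and the excess is at least of order $T^{-2}$. This applies to any potential $u(t)\sin^2x$ with nonincreasing $u\ge0$, since its energy cannot grow. It also applies to a fixed number of kicks of fixed strength, as in Ref. [1]. To do better, some amplitude must be accelerated to high momentum and brought back.

We now show that the exponent in Eq. (2) is attained, taking $p_c=0$. A slow release will first put the atom in the lowest level, except in a window $|\delta|\lesssim1/T$. Inside this window we will move the wrong amplitude to a distant level and return it to the right one. Fast excursions from the distant level resolve $\delta$ on the scale $1/T^2$, and the remaining atoms must be left undisturbed.

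Fix an integer $K\ge64$, let $\Lambda\to\infty$, and put

$$\tau=\Lambda^K,\quad J=12K+1,\quad w_i=\frac{\Lambda^{6-i}}{\tau},\quad w=w_0,\quad w_*=w_{K-26}=\frac{\Lambda^{32}}{\tau^2}. \tag{6}$$

The protocol will last $O(\tau)$, and the distant levels will be $|{\pm J}\rangle$. Constants may depend on $U$, $K$ and the order of a derivative, but not on $\Lambda$. We call an error *negligible* if it is $O(\tau^{-10})$. There will be $O(\tau)$ pulses, each reduced to a one-level or two-level problem with error $O(\tau^{-11})$. Phases common to all levels at a given $\delta$ are dropped.

We use the adiabatic theorem to all orders [16], applied to $H/\Delta$ in the time variable $\mu t$.

**(A)** *Let $H(t)$ be smooth on $[0,t_1]$ and constant near both ends. Let a group of eigenvalues of width $O(\Delta)$ stay at distance at least $\Delta$ from the remaining spectrum. Suppose $\|\partial_t^kH\|\le C_k\Delta\mu^k$ for $k\ge1$, with $1/t_1\le\mu\le\Delta$. Then, for every $N$, the initial spectral subspace evolves into the final one with error $O(\mu t_1(\mu/\Delta)^N)$. The constant depends only on $N$ and the constants in the hypotheses.*

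The slow release uses real $g\ge0$. The gap above the ground state is at least $c(g+|\delta|)$. Near $g=\delta=0$ this follows from degenerate perturbation theory. Elsewhere it follows from compactness, since the ground state is simple.

We lower $g$ in $K-2$ smooth stages, each of duration $\tau$ and each dividing $g$ by $\Lambda$. The final value is $g_*=U\Lambda^2/4\tau$. In every stage (A) applies with $\mu=\Lambda/\tau$ and $\mu/\Delta=O(1/\Lambda)$, so the atom follows the ground state for all $\delta$.

We then switch off smoothly in the time $\tau/\Lambda^3$. For $|\delta|\ge w_2$, (A) applies with $\Delta=c|\delta|$, and the atom ends in the lowest level. For $|\delta|\le2w$, (A) applies to the two lowest states together. Up to a negligible error the result is

$$\psi=\alpha|1\rangle+\beta|{-1}\rangle,\qquad |\alpha|\ge\tfrac12\ \ (\delta\le0),\qquad|\beta|\ge\tfrac12\ \ (\delta\ge0). \tag{7}$$

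The inequalities hold because the ground state at $g_*$ has weight at least $1/2-o(1)$ in the lowest level, while $\int g\,dt=O(1/\Lambda)$ during the switch-off.

The $k$th derivatives of $\alpha$ and $\beta$ are $O(\tau^k)$. Indeed, those of the ground state are $O(g_*^{-k})$ in every norm weighted by a power of $p$. The switch-off is bounded in these norms, and by Duhamel's formula each derivative of its propagator costs one weight and a factor $O(\tau)$.

All later pulses are weak. They have the form

$$g(t)=\lambda f(s)\sum_{l=1}^m e^{-i[\Phi(t)+\Omega_lt]},\qquad \dot\Phi=4v+b(s),\qquad\sum_l\Omega_l=0. \tag{8}$$

Here $t$ is counted from the start of the pulse, $s=t/t_p$, $\Phi(0)=0$ and $t_p\ge1/\lambda$. The fixed smooth envelope $f\ge0$ vanishes near $s=0,1$ and is positive at $s=1/2$. The chirp $b$ and its derivatives are $O(\lambda)$. Since $\lambda\to0$, the bound in Eq. (1) is respected.

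For an initial momentum $p$, write the state as

$$\sum_{n\in\mathbb Z^m}c_n\,e^{-i(p^2t+\bar n\Phi+n\cdot\Omega t)}\,|\text{momentum }p+2\bar n\rangle,\qquad \bar n=\sum_l n_l .$$

The Schrödinger equation is satisfied if

$$i\dot c_n=(E_n-\bar nb)c_n+\lambda f\sum_l(c_{n+e_l}+c_{n-e_l}),\qquad E_n=4\bar n(p-v+\bar n)-n\cdot\Omega, \tag{9}$$

where $e_l$ are the unit vectors. We abbreviate this as $i\dot c=(E+\lambda V)c$. Let $\mathcal C$ be either $\{0\}$ or $\{0,\mathbf 1\}$, with $\mathbf 1=(1,\dots,1)$, and let $P$ project on $\mathcal C$.

**(B)** *Suppose the energies in $\mathcal C$ are bounded, and $|E_n-E_{n'}|\ge1$ for all $n'\in\mathcal C$ and all $n\notin\mathcal C$ within $N$ hops of $\mathcal C$. Then, up to an error $O(t_p\lambda^{N+1})$, the states in $\mathcal C$ evolve among themselves under a Hermitian matrix $h=P(E+\lambda V)P+O(\lambda^2)$. The remainder bound also holds for derivatives in $s$ and $\delta$, uniformly in $v$.*

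To prove this we use Bloch's wave operator [17]. We solve $(E+\lambda V-i\partial_t)W=Wh$ with $W=\sum_{k\le N}\lambda^kW_k$ and $h=PE+\sum_{1\le k\le N}\lambda^kh_k$. Take $W_0=P$ and $PW_k=0$ for $k\ge1$. At order $k$,

$$h_k=PVW_{k-1},\qquad EW_k-W_kE=(P-1)VW_{k-1}+\frac{i\,\partial_sW_{k-1}}{\lambda t_p}+\sum_{r=1}^{k-1}W_{k-r}h_r . \tag{10}$$

The hypothesis makes this solvable entry by entry, with bounded derivatives. Each $W_k$ is supported within $k$ hops of $\mathcal C$, and $W=P$ near the ends of the pulse. The residual is $O(\lambda^{N+1})$ and has finite support.

Now replace $W$ by the isometry $W(W^\dagger W)^{-1/2}$, and $h$ by the Hermitian matrix $W^\dagger(E+\lambda V-i\partial_t)W$. The order of the residual is unchanged, and Duhamel's formula gives (B). From here on, amplitudes and phases refer to this reduced evolution. A level for which $\mathcal C=\{0\}$ is called a *spectator*, since it only acquires a phase.

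We need two kinds of pulse. The first is a *step*, with $m=1$, $\lambda=1/\Lambda$, $t_p=\Lambda^2$ and even $v\ge J+1$. Its chirp is $b=\lambda b_0(s)$. The function $b_0$ decreases from $1$ to $-1$, is constant near the ends, and vanishes only at $s=1/2$.

Take $N=J-2$ in (B), so that the error is $O(\tau^{-11})$. For every $|\delta|\le1$, the levels $\pm1$ and $-J$ have $|p-v|\ge N+1$ and are spectators. For $|\delta|\le2w$, the levels $v\mp1$ evolve under

$$h=\lambda\begin{pmatrix}0&f\\ f&-b_0\end{pmatrix}+O(\lambda^2+w). \tag{11}$$

By (A), with $\Delta=c\lambda$ and $\mu=\lambda^2$, the step exchanges these two levels. Its mirror image, $g\to g^*$, does the same at negative momenta.

The second kind is a *splitter* for a pair $(j_1,j_2)$, which is $(-J,J)$, $(1,J)$ or $(-1,J)$. We set $m=(j_2-j_1)/2$, $v=(j_1+j_2)/2$ and $N=12KJ$.

Consider the sites $n$ within $N+m$ hops of the origin. Those that are not multiples of $\mathbf 1$ are made nonresonant by choosing $\Omega$ so that all their $|n\cdot\Omega|$ are large enough. Such $\Omega$ form a nonempty open subset of the hyperplane $\sum\Omega_l=0$. The remaining sites have

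$$E_{r\mathbf 1}=4rm(p-v+rm).$$

Thus (B) applies to the pair, with $p=j_1+\delta$ and $\mathcal C=\{0,\mathbf 1\}$, for all $|\delta|\le1$. The other two of the four levels $\pm1,\pm J$ lie at distance at least 2 from every $v+rm$ with $r\ne0$. They are therefore spectators for all $|\delta|\le1$.

Coupling $0$ to $\mathbf 1$ takes at least $m$ hops. At $\delta=0$, Eq. (10) gives the leading coupling $\kappa(\lambda f)^m$, with

$$\kappa=\sum_{\text{orderings of }\Omega}\ \prod_{r=1}^{m-1}\frac1{4r(m-r)+\Omega_1+\dots+\Omega_r}. \tag{12}$$

This rational function is positive at $\Omega=0$. It cannot vanish on an open subset of the hyperplane, so we can choose $\Omega$ with $\kappa\ne0$.

The chirp cancels the differential light shift. At $\delta=0$ we have $h_{11}-h_{00}=-mb+O(\lambda^2)$. The remainder depends on $b$ and finitely many of its derivatives, with Lipschitz constant $O(\lambda^2)$. Starting from $b=0$, each substitution $b\to b+(h_{11}-h_{00})/m$ therefore reduces the mismatch by a factor $O(\lambda^2)$. After finitely many substitutions,

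$$h_{11}-h_{00}=4m\delta+O(\lambda^2|\delta|+\lambda^{m+1}),\qquad h_{01}=\kappa(\lambda f)^m+O(\lambda^m|\delta|+\lambda^{m+1}). \tag{13}$$

The same bounds hold for the $s$-derivatives of the remainders, and $b$ vanishes near the ends.

We take $t_p=\Lambda$ for the pair $(-J,J)$ and $t_p=1/w_1$ for the pairs $(\pm1,J)$. The amplitude is fixed by $|\kappa|\lambda^mt_p\int_0^1f^mds=\pi/4$. The error in (B) is then $O(\tau^{-11})$. The transition amplitude of a splitter has three properties:

1. For $|\delta|\le2w$ its modulus is at most $\int|h_{01}|dt=\pi/4+o(1)$.
2. For $|\delta|t_p\to0$ its modulus tends to $1/\sqrt2$.
3. For $|\delta|t_p\ge\Lambda$ it is $O(\tau^{-11})$. This follows from (A) for the traceless part of $h$, with $\Delta=c|\delta|$ and $\mu=1/t_p$.

It follows that an atom with $|\delta|\ge w$ stays in the lowest level through all these pulses. For $|\delta|\le w$, every complete operation below preserves the span of $|{\pm1}\rangle,|{\pm J}\rangle$ up to a negligible error. It remains to control these four levels.

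We begin with the pair $(J,-J)$, for which we use Pauli matrices. A displacement of all later pulses is equivalent to multiplying $|j\rangle$ by $e^{ijx_0}$. It gives any constant rotation about $z$ and does not affect the momentum distribution. A wait of duration $t$ gives $e^{-2iJt\delta\sigma_z}$ times a common phase.

At $\delta=0$ the splitter has polar Euler angle $\pi/2+o(1)$. Four splitters, interlaced with $z$ rotations, therefore give any element of $SU(2)$. To produce a given $R\in SU(2)$, we use seven such blocks with product $R$, separated by waits $t_1,\dots,t_6$. We choose the partial products so that they carry the $z$ axis of the six waits into the directions $\mathbf e_i=\pm\hat x,\pm\hat y,\pm\hat z$. Up to a common phase, the result is

$$R\Big[1-i\delta\Big(\mathbf a+2J\sum_it_i\mathbf e_i\Big)\cdot\boldsymbol\sigma+O(\delta^2\Lambda^2)\Big], \tag{14}$$

provided $t_i=O(\Lambda)$. Here $\mathbf a=O(\Lambda)$ does not depend on the waits, so nonnegative $t_i$ can cancel the linear term. Adding the same amount to all $t_i$ makes the total duration independent of $R$. We call this sequence a *gate*. It lasts $O(\Lambda)$, and its error in the window is $O(w^2\Lambda^2)=O(\Lambda^{14}/\tau^2)$.

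Next, raise $|J\rangle$ to $|J+2n\rangle$ by $n$ steps, wait a time $t$, and lower it again. Follow this with the mirror image of the same sequence. The resulting operation $Q(t)$ is diagonal. Adding the free phases of the two waits gives $Q(t)=Q(0)e^{-4i(J+n)t\delta\sigma_z}$, up to a constant. Hence, up to a common phase,

$$\sigma_xQ(0)\sigma_x\,Q(t)=e^{-i\ell\delta\sigma_z/2},\qquad\ell=8(J+n)t. \tag{15}$$

The two factors $\sigma_x$ are supplied by gates. With $n=\lceil\sqrt\ell\,\rceil$, this *shift* takes a time $O(\Lambda^2\sqrt\ell)$ for $\ell\ge1$. The square root is the source of the gain over adiabatic release.

We will also need the common phase of the pair. By reflection symmetry, the phases of $|{\pm J}\rangle$ in $Q(t)$ are $\vartheta(\pm\delta)$ for a single function $\vartheta$. Each step contributes to $\vartheta$ a term linear in $\delta$, plus a function with $k$th derivative $O(\Lambda^{2k})$. The linear terms cancel in the mean of the two phases, whose $k$th derivative is therefore $O(n\Lambda^{2k})$.

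Gates and shifts can now be combined into functions of $\delta$. We first treat the gates as exact and count their errors afterwards.

**(C)** *Let $\varphi$ be real with period $2\pi/\ell$, and let $\varphi^{(k)}=O((\Lambda^{13}\ell)^k)$ for $k\ge1$. Then $O(\Lambda^{14})$ gates and shifts produce $e^{i\varphi\sigma_z}$ up to a common phase and a negligible error.*

Truncate the Fourier series of $e^{i\varphi}$ at degree $d=\lceil\Lambda^{14}\rceil$. The error is smaller than every power of $1/\Lambda$. A rescaling by the same order gives a trigonometric polynomial $F$ with $|F|\le1$. The Fejér–Riesz theorem supplies $G$, of degree at most $d$, with $|F|^2+|G|^2=1$. Then

$$\begin{pmatrix}F&-G^*\\ G&F^*\end{pmatrix}$$

differs negligibly from $e^{i\varphi\sigma_z}$.

By Theorem 2 of Ref. [14], an $SU(2)$-valued trigonometric polynomial of degree at most $d$ in $\ell\delta$ is a constant matrix times an even number, at most $2d$, of factors $Re^{-i\ell\delta\sigma_z/2}R^{-1}$. This proves (C). Inserting mutually inverse factors makes their number exactly $2d$, whatever $\varphi$ is.

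A periodic function repeats its fine structure across the window, whereas we need fine structure only at $\delta=0$. Let $\mathcal S$ be the class of functions on $|\delta|\le2w$ that satisfy

$$|\varphi^{(k)}(\delta)|\le C_k\Big(\tau+\frac1{|\delta|+w_*}\Big)^k,\qquad k\ge1. \tag{16}$$

This class is closed under sums, and under smooth functions of bounded members. It contains $\alpha$ and $\beta$.

**(D)** *Let $\nu=\pm1$ and let $\varphi\in\mathcal S$ be real. There is a sequence of duration $O(\tau)$ that is diagonal on the four levels for $|\delta|\le w$, with all phases in $\mathcal S$. The phase of $|J\rangle$ relative to $|\nu\rangle$ is $\varphi$. The error is $O(\Lambda^{28}/\tau^2)$.*

Fix a smooth cutoff $\chi$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. We first show, by induction on $i=0,\dots,K-26$, that $e^{i\varphi\sigma_z}$ can be produced on $|\delta|\le w$ whenever

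$$\varphi=0\ \text{ for }|\delta|\ge2w_i,\qquad\varphi^{(k)}=O\big((\Lambda^{12}/w_i)^k\big). \tag{17}$$

Let $\varphi_{\rm per}$ be the extension of $\varphi$ with period $4w_{i-1}$. It satisfies the hypothesis of (C). For $i=0$ it equals $\varphi$ on the window, which starts the induction. For $i>0$, put

$$B=e^{i\varphi_{\rm per}\sigma_z/2},\qquad\Gamma=e^{i\pi\chi(\delta/w_{i-1})\sigma_x/2}.$$

The operations $B^{\pm1}$ are available by (C). The operations $\Gamma^{\pm1}$ are available by the induction hypothesis and conjugation with a gate. They obey

$$B\,\Gamma B^{-1}\Gamma^{-1}=e^{i\varphi\sigma_z}. \tag{18}$$

Indeed, for $|\delta|\le2w_i$ we have $\Gamma=i\sigma_x$, so the left side is $B^2$. For $2w_i\le|\delta|\le2w_{i-1}$ we have $B=1$, and for larger $|\delta|$ we have $\Gamma=1$. This completes the induction.

For a general $\varphi\in\mathcal S$, we have $\varphi-\varphi(0)=O(\Lambda^6)$. Multiply this difference by $\chi(\delta/w_i)-\chi(\delta/w_{i+1})$ for $0\le i<K-26$, and by $\chi(\delta/w_*)$ for the last scale. The pieces add up to $\varphi-\varphi(0)$ on $|\delta|\le w$. On the support of piece $i$, the bracket in Eq. (16) is $O(\Lambda^6/w_i)$, so the piece satisfies Eq. (17).

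The number of uses of (C) depends only on $K$, and all shifts have $\ell=O(1/w_*)$. The duration is therefore

$$O\big(\Lambda^{14}\Lambda^2w_*^{-1/2}\big)=O(\tau).$$

The $O(\Lambda^{14})$ gates contribute a total error $O(\Lambda^{28}/\tau^2)$.

Finally, consider the phases of $|{\pm1}\rangle$ and the common phase of $|{\pm J}\rangle$. The numbers of pulses of each type and the total waiting times do not depend on $\varphi$. Apart from additive constants, these phases are therefore fixed functions of $\delta$.

They also belong to $\mathcal S$. Spectators and gates contribute $k$th derivatives bounded by a constant times the duration. The $O(\tau/\Lambda^2)$ steps contribute $O(\tau\Lambda^{2k-2})$ to the common phase. We can thus subtract these known functions from the programmed phase in advance, and fix the remaining constant by a displacement. This proves (D).

We now turn relative phases into transfers of population. The Pauli matrices will refer to the pair $(\nu,J)$.

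**(E)** *Let $R_r(\delta)$, $0\le r\le1$, be a path in $SU(2)$ with $R_0=1$, and with $R_r=1$ for $|\delta|\ge2w_2$. Suppose its entries belong to $\mathcal S$ and $\partial_rR_r=O(1)$, uniformly in $r$. Then $R_1$ can be applied to the pair $(\nu,J)$ on $|\delta|\le w$, with the duration and error stated in (D). The pair acquires a common phase, and the other two levels acquire only phases. All these phases are in $\mathcal S$.*

Up to such phases, the splitter of this pair is

$$S=\begin{pmatrix}a&c\\-c^*&a^*\end{pmatrix},\qquad a,c\in\mathcal S.$$

Property 1 gives $|a|\ge1/2$, so $\arg a\in\mathcal S$. Direct multiplication shows that

$$S^{-1}=e^{i\xi_1\sigma_z}Se^{i\xi_2\sigma_z},\qquad\xi_1+\xi_2=-2\arg a,\qquad\xi_1-\xi_2=\pi. \tag{19}$$

By (D), the inverse of the splitter is therefore available on the whole window. So is $S^{-1}e^{i\varphi\sigma_z}S=e^{i\varphi\,\mathbf n\cdot\boldsymbol\sigma}$, for any real $\varphi\in\mathcal S$. So is the same rotation about $\mathbf n'$, obtained by turning $\mathbf n$ through $90^\circ$ about $z$.

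Property 2 gives $n_z=|a|^2-|c|^2=o(1)$ for $|\delta|\le2w_2$. There the axes $\hat z,\mathbf n,\mathbf n'$ are uniformly independent. By the inverse function theorem, every matrix in a fixed neighborhood of 1 is a product of three rotations about these axes. The angles are smooth in the matrix and in $\mathbf n$, and they vanish when the matrix is 1.

Divide $[0,1]$ into a bounded number of intervals, so that each increment $R_{r'}R_r^{-1}$ lies in this neighborhood. Its three angles belong to $\mathcal S$ and vanish for $|\delta|\ge2w_2$. Applying the increments in order proves (E).

We can now correct the state of Eq. (7). Choose a smooth $\gamma\in\mathcal S$ with values in $[0,\pi/2]$. Let it equal $\pi/2$ on $[-w_2,-2w_*]$ and vanish outside $[-2w_2,-w_*]$.

First apply $e^{i\gamma\sigma_y}$ to the pair $(-1,J)$, using (E). For $\delta\le-2w_*$ this empties $|{-1}\rangle$, since $\beta$ was already negligible for $\delta\le-w_2$.

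Let $\zeta$ be the resulting amplitude of $|J\rangle$ divided by that of $|1\rangle$, computed with exact gates and set to zero where $\gamma=0$. By Eq. (7), $\zeta\in\mathcal S$ and $|\zeta|\le2$. Next apply

$$\frac1{\sqrt{1+|\zeta|^2}}\begin{pmatrix}1&\zeta^*\\-\zeta&1\end{pmatrix} \tag{20}$$

to the pair $(1,J)$, using (E) with the path $\zeta\to r\zeta$. This empties $|J\rangle$ for every $\delta$, including the region $|\delta|\le2w_*$. Amplitudes with $\delta>0$ have so far changed only by phases in $\mathcal S$. We treat them in the same way, with the roles of $|1\rangle$ and $|{-1}\rangle$ exchanged.

With exact gates and negligible errors dropped, the final state is the lowest level for $|\delta|\ge2w_*$. For smaller $|\delta|$ it is a combination of $|{\pm1}\rangle$. By Eq. (3), its excess is $O(w_*^2)$. The gate errors stay within the four levels and within $|\delta|\le w$, so they add $O(w\Lambda^{56}/\tau^4)$.

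The negligible remainder $\psi'$ could have high momentum, and its energy must also be bounded. Commuting $p^2$ with the Schrödinger equation gives

$$\frac{d}{dt}\|p^2\psi\|\le2U\|p\psi\|+2U.$$

Hence $\|p^2\psi'\|=O(\tau^2)$, and $\|p\psi'\|^2\le\|\psi'\|\,\|p^2\psi'\|=O(\tau^{-8})$. Altogether,

$$(\Delta p)^2-\frac13=O\Big(\frac{\Lambda^{64}}{\tau^4}+\frac{\Lambda^{62}}{\tau^5}+\frac1{\tau^8}\Big)=O\big(\tau^{-4+64/K}\big). \tag{21}$$

The protocol lasts $O(\tau)$, and further free flight leaves the variance unchanged. Choosing $K\ge64/\eta$, and $\tau$ equal to a small enough constant times $T$, proves the upper bound in Eq. (2).

In summary, the momentum variance attainable from the lowest band of a lattice of bounded depth is $(\hbar k)^2[1/3+T^{-4+o(1)}]$. The limiting value is the one known from adiabatic release [2], a factor of twelve below the estimate of Ref. [1]. The new results are the exponent four and its optimality, compared with at most two for monotonic ramps and fixed kicks.

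The result is asymptotic. The constant $C(\eta,U)$ of our construction is very large, the modulation bandwidth grows with $T$, and we do not claim a practical pulse sequence. We have not removed the loss $T^\eta$ or treated thermally occupied higher bands.

Equation (5) also limits what can be done with a given amount of light. Let $A=\int4|g|\,dt$ be the pulse area, which is proportional to the scale of photon scattering at a given detuning. Then $\|p\psi\|\le p_0+A$, and the excess is at least

$$\frac{\pi^2-8}{16\,[\rho_0+2(p_0+A)T]^2}.$$

Any improvement on the $T^{-2}$ law therefore requires an area that grows with $T$. Keeping spontaneous emission small then requires a correspondingly larger detuning.

---

[1] A. L. Burin, J. L. Birman, A. Bulatov and H. Rabitz, *Squeezing Atomic Vibrations In An Optical Lattice. A New Mechanism Of Optical Cooling*, arXiv preprint (August 1997).

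[2] A. Kastberg, W. D. Phillips, S. L. Rolston, R. J. C. Spreeuw and P. S. Jessen, Phys. Rev. Lett. **74**, 1542 (1995).

[3] H. Ammann and N. Christensen, Phys. Rev. Lett. **78**, 2088 (1997).

[4] M. Leibscher and I. Sh. Averbukh, arXiv:quant-ph/0201089.

[5] M. Xin *et al.*, Phys. Rev. Lett. **127**, 183602 (2021).

[6] H. Neeraj, D. C. Spierings, J. McGowan IV, N. Mantella and A. M. Steinberg, arXiv:2505.08413; K.-W. Cheng, W. S. Leong and S.-Y. Lan, arXiv:2611.34343.

[7] X. Chen *et al.*, Phys. Rev. Lett. **104**, 063002 (2010); K. H. Hoffmann, P. Salamon, Y. Rezek and R. Kosloff, EPL **96**, 60015 (2011).

[8] S. Masuda, K. Nakamura and A. del Campo, arXiv:1407.3212; R. Chamakhi *et al.*, arXiv:2509.16367.

[9] G. D. McDonald *et al.*, arXiv:1311.2143.

[10] E. Peik, M. Ben Dahan, I. Bouchoule, Y. Castin and C. Salomon, Phys. Rev. A **55**, 2989 (1997).

[11] P. R. Berman, B. Dubetsky and J. L. Cohen, Phys. Rev. A **58**, 4801 (1998).

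[12] M. H. Levitt, Prog. NMR Spectrosc. **18**, 61 (1986).

[13] J. Pauly, P. Le Roux, D. Nishimura and A. Macovski, IEEE Trans. Med. Imaging **10**, 53 (1991); G. H. Low, T. J. Yoder and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).

[14] J. Haah, Quantum **3**, 190 (2019), arXiv:1806.10236.

[15] D. A. Barrington, J. Comput. Syst. Sci. **38**, 150 (1989).

[16] J. E. Avron, R. Seiler and L. G. Yaffe, Commun. Math. Phys. **110**, 33 (1987); G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[17] C. Bloch, Nucl. Phys. **6**, 329 (1958).
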